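\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of Carleson embedding on multi-trees]
{A short proof of Carleson embedding\\ on the tri-tree and on all multi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozolyako, Psaromiligkos, Volberg, and Zorin-Kranich proved that, for a tensor product weight on a product of three trees, the box condition implies the Carleson embedding. Paparizos and Psaromiligkos recently extended this to $n$ trees, with the sharp constant $4^n$, by comparing traces of high powers of matrices. We give a proof of about one page, for every $n$ and with the same constant, by applying the Cauchy--Schwarz inequality to a single extremal function. It uses neither potential theory nor traces. On the bi-tree the argument also gives the embedding in $L^p$ for $p>2$.
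\end{abstract}
\maketitle

\section{Introduction and the main result}

This note concerns the two weight inequality for the Hardy operator on a product of trees, when one weight is a tensor product and the other is unrestricted. The inequality is the discrete model for Carleson measures of Dirichlet spaces on the polydisc, see \cite{AMPS} and \cite[Section 2]{MPVZ}. The main theorem of \cite{MPVZ} says that on a product of three trees it is enough to test it on single boxes. Our purpose is to prove that theorem as directly as possible.

\subsection{Background}

On one tree, the sufficiency of box testing is the weighted dyadic Carleson embedding theorem, see \cite{NTV}. On two trees it fails for general pairs of weights, by an example of Carleson \cite{Car}; see also \cite{Ch,MPV1}. For the constant weight on the bi-tree, Arcozzi, Mozolyako, Perfekt, and Sarfatti \cite{AMPS} characterized the embedding by a test on unions of boxes. Arcozzi, Mozolyako, Psaromiligkos, Volberg, and Zorin-Kranich \cite{AMPVZ} then showed that single boxes suffice for every tensor product weight, and \cite{MPVZ} did the same on the tri-tree. The proof in \cite{MPVZ} first establishes a surrogate maximum principle for potentials. It then passes from the box condition to the hereditary Carleson condition by a covering argument, and from there to the embedding by estimates of mutual energies.

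The simplest earlier proof known to us is due to Paparizos and Psaromiligkos \cite{PP}. It replaces potential theory by a trace inequality, works for any number of trees, and also covers some non-product weights. We compare it with ours after stating the theorem.

\subsection{Terminology and notation}

We keep the conventions of \cite{MPVZ}.

\begin{definition}
A \emph{finite tree} is a finite partially ordered set in which the elements above any given element form a chain. There may be more than one root. An \emph{$n$-tree} is a product $T^n=T_1\times\dots\times T_n$ of finite trees, ordered coordinatewise. A weight $w$ on $T^n$ has \emph{tensor product form} if $w(\alpha)=w_1(\alpha_1)\cdots w_n(\alpha_n)$ with $w_j:T_j\to[0,\infty)$.
\end{definition}

We write $\int f\dif w=\sum_{\alpha\in T^n}f(\alpha)w(\alpha)$, and likewise for other non-negative functions in place of $w$. The Hardy operator and its adjoint are
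\[
\bfI f(\alpha)=\sum_{\beta\ge\alpha}f(\beta),
\qquad
\bfI^*f(\alpha)=\sum_{\beta\le\alpha}f(\beta).
\]

\begin{definition}
For $w,\mu:T^n\to[0,\infty)$, the \emph{box}, \emph{Carleson}, \emph{hereditary Carleson}, and \emph{Carleson embedding} constants are the least non-negative numbers such that
\begin{align}
\sum_{\alpha\le\beta}w(\alpha)(\bfI^*\mu(\alpha))^2
&\le[w,\mu]_{Box}\,\bfI^*\mu(\beta)
&&\text{for all }\beta\in T^n,\label{eq:box}\\
\sum_{\alpha\in\mathcal D}w(\alpha)(\bfI^*\mu(\alpha))^2
&\le[w,\mu]_{C}\,\mu(\mathcal D)
&&\text{for all down-sets }\mathcal D\subseteq T^n,\notag\\
\int(\bfI^*(\one_E\mu))^2\dif w
&\le[w,\mu]_{HC}\,\mu(E)
&&\text{for all }E\subseteq T^n,\notag\\
\int|\bfI^*(\psi\mu)|^2\dif w
&\le[w,\mu]_{CE}\int|\psi|^2\dif\mu
&&\text{for all functions }\psi.\notag
\end{align}
Here a \emph{down-set} is a set that contains everything below each of its elements.
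\end{definition}

\subsection{Main result}

The successive choices $\psi=\one_E$, $E=\mathcal D$, and $\mathcal D=\{\alpha:\alpha\le\beta\}$ show that
\begin{equation}\label{eq:chain}
[w,\mu]_{Box}\le[w,\mu]_{C}\le[w,\mu]_{HC}\le[w,\mu]_{CE}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$, let $\mu:T^n\to[0,\infty)$ be arbitrary, and let $w:T^n\to[0,\infty)$ have tensor product form. Then
\[
[w,\mu]_{CE}\le4^n\,[w,\mu]_{Box}.
\]
In particular, on a tri-tree each inequality in \eqref{eq:chain} can be reversed at the cost of a factor $64$.
\end{theorem}

The last assertion is the main theorem of \cite{MPVZ}, with an explicit constant. The statement for all $n$ is \cite[Theorem 1.1]{PP}, where $4^n$ is also shown to be sharp.

Write $A=[w,\mu]_{CE}$ and $B=[w,\mu]_{Box}$. The plan of proving $A\le2^n\sqrt{AB}$ is that of \cite{PP}, and so are the two observations about the kernel that we use. Inequality \eqref{eq:lower} is the kernel estimate behind \cite[Lemma 2.1]{PP}. Inequality \eqref{eq:upper} is their splitting of the kernel into $2^n$ pieces, a form of the product rule for $\bfI$ in \cite[Section 4]{MPVZ}. Each takes one line. The difficulty lies in the mixed pieces, which sum upwards in some coordinates and downwards in the others.

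In \cite[Lemma 2.2]{PP} the norm of a mixed piece is compared with the norm of an unmixed one. The trace of the $k$-th power of its Gram matrix is expanded as a sum over $4k$ cyclically arranged indices. The corresponding trace for the unmixed piece is written over the same index set in two different ways, the three sums are compared, and $k$ is sent to infinity.

Our contribution is Lemma~\ref{lem:mixed}, which makes this comparison unnecessary. We evaluate each piece on one eigenfunction only, and that eigenfunction supplies explicit weights for the Cauchy--Schwarz inequality. Weighting Cauchy--Schwarz in this way is the device behind Schur's test. As reported in \cite{PP}, Psaromiligkos used Schur's test on a single tree, following a suggestion of Christ. The idea of comparing $\mu$ with $(\bfI^*\mu)^2w$ goes back, for Bessel potentials, to Maz'ya and Verbitsky \cite{MV}.

Sections~\ref{sec:mixed} and~\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:main}, and they use no result from the papers cited above. Section~\ref{sec:p} is a by-product.

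\section{Estimate of the mixed terms}\label{sec:mixed}

Let $w$ have tensor product form. Consider the weighted sums in the $j$-th coordinate,
\begin{align*}
J_jf(\alpha)&=\sum_{\beta_j\ge\alpha_j}f(\alpha_1,\dots,\beta_j,\dots,\alpha_n)\,w_j(\beta_j),\\
J_j^*f(\alpha)&=\sum_{\beta_j\le\alpha_j}f(\alpha_1,\dots,\beta_j,\dots,\alpha_n)\,w_j(\beta_j).
\end{align*}
These two operators are adjoint in $L^2(w)$, and operators acting in different coordinates commute. For $S\subseteq\{1,\dots,n\}$ let $J_S=\prod_{j\in S}J_j$, with $J_\emptyset$ the identity, and let $\bfJ=J_1\cdots J_n$. Thus $\bfJ f=\bfI(wf)$ and $\bfJ^*f=\bfI^*(wf)$.

\begin{lemma}\label{lem:mixed}
Assume that $w>0$ everywhere. Let $\lambda\ge0$, and let $f,m:T^n\to[0,\infty)$ satisfy $\supp f\subseteq\supp m$ and
\[
\bfJ^*(m^2\,\bfJ f)\le\lambda f.
\]
Then, for every $S\subseteq\{1,\dots,n\}$,
\[
\int m\cdot J_Sf\cdot J_{S^c}f\dif w\le\sqrt\lambda\int f^2\dif w.
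\]
\end{lemma}

\begin{proof}
Write $P=J_S$ and $Q=J_{S^c}$, so that $PQ=\bfJ$. Put
\[
g=Qf,\qquad h=Q^*(m^2\,Pg).
\]
The hypothesis reads $P^*h\le\lambda f$. Applying $Q$, which commutes with $P^*$, we get $P^*Qh\le\lambda g$.

Both $g$ and $h$ are positive on $\supp f$, because all our sums include the diagonal term. Off $\supp f$ we read $f^2/g$ and $f^2/h$ as zero. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
(Pf)^2\le Pg\cdot P(f^2/g),\qquad(Qf)^2\le Qh\cdot Q(f^2/h).
\end{equation}
Multiply these inequalities, pair the first factor of each with the second factor of the other, and use Cauchy--Schwarz in the integral:
\begin{align*}
\Bigl(\int m\cdot Pf\cdot Qf\dif w\Bigr)^2
&\le\int m^2\,Pg\cdot Q(f^2/h)\dif w\;\int Qh\cdot P(f^2/g)\dif w\\
&=\int h\cdot\frac{f^2}{h}\dif w\;\int P^*Qh\cdot\frac{f^2}{g}\dif w
\;\le\;\lambda\Bigl(\int f^2\dif w\Bigr)^2.\qedhere
\end{align*}
\end{proof}

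\section{Box condition implies Carleson embedding}\label{sec:proof}

Write $\alpha\sim\beta$ if some vertex of $T^n$ lies below both $\alpha$ and $\beta$. In that case $\alpha_j$ and $\beta_j$ are comparable for every $j$, by the definition of a tree. The vertices below both $\alpha$ and $\beta$ are then exactly those below the coordinatewise minimum $\alpha\wedge\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=[w,\mu]_{CE}$, $B=[w,\mu]_{Box}$, and $m=\bfI^*\mu$. We may assume that $A>0$. We may also assume that $w>0$: replacing each $w_j$ by $w_j+\varepsilon$ does not decrease $A$, while $B$, a maximum of finitely many linear functions of $w$, is continuous in $\varepsilon$.

The embedding $\psi\mapsto\bfI^*(\psi\mu)$ from $L^2(\mu)$ to $L^2(w)$ has adjoint $\bfJ$. Hence $A$ is the largest eigenvalue of the self-adjoint operator $f\mapsto\bfI^*(\mu\,\bfJ f)$ on $L^2(w)$. Its kernel is non-negative, so passing from $f$ to $|f|$ does not decrease the Rayleigh quotient. There is therefore an eigenfunction $f\ge0$, $f\not\equiv0$:
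\begin{equation}\label{eq:eigen}
Af(\alpha)=\bfI^*(\mu\,\bfJ f)(\alpha)=\sum_{\beta\sim\alpha}m(\alpha\wedge\beta)f(\beta)w(\beta).
\end{equation}
Since $m(\alpha\wedge\beta)\le m(\alpha)$, we have $\supp f\subseteq\supp m$. The box condition \eqref{eq:box} at the vertices $\alpha\wedge\beta$, followed by \eqref{eq:eigen}, gives
\begin{equation}\label{eq:lower}
\bfJ^*(m^2\,\bfJ f)(\alpha)
=\sum_{\beta\sim\alpha}\Bigl(\sum_{\gamma\le\alpha\wedge\beta}w(\gamma)m(\gamma)^2\Bigr)f(\beta)w(\beta)
\le ABf(\alpha).
\end{equation}
So Lemma~\ref{lem:mixed} applies with $\lambda=AB$.

The terms of \eqref{eq:eigen} with $\beta_j\le\alpha_j$ for $j\in S$ and $\beta_j\ge\alpha_j$ for $j\notin S$ add up to $J_S^*(m\,J_{S^c}f)(\alpha)$. Every term is of this kind for at least one $S\subseteq\{1,\dots,n\}$, so
\begin{equation}\label{eq:upper}
Af\le\sum_SJ_S^*(m\,J_{S^c}f).
\end{equation}
Integrating against $f\dif w$ and using the lemma, we obtain
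\[
A\int f^2\dif w\le\sum_S\int m\cdot J_Sf\cdot J_{S^c}f\dif w\le2^n\sqrt{AB}\int f^2\dif w.
\]
Thus $A\le4^nB$.
\end{proof}

\begin{remark}
The choice of $g$ and $h$ in Lemma~\ref{lem:mixed} amounts to a factorization. Suppose that $f>0$ everywhere, and write
\[
m^2=\sigma\tau,\qquad\sigma=\frac{Qh}{Pg},\qquad\tau=\frac{m^2\,Pg}{Qh}.
\]
Keeping $g$ and $h$ fixed and using \eqref{eq:CS} for an arbitrary real function $\phi$, we find
\[
\int(P\phi)^2\sigma\dif w\le\lambda\int\phi^2\dif w,
\qquad
\int(Q\phi)^2\tau\dif w\le\int\phi^2\dif w.
\]
So $m^2$ is the product of an embedding weight for the coordinates in $S$ and an embedding weight for the remaining ones. The sizes of the two groups play no role. In particular, the term $J_1J_2f\cdot J_3J_4f$, which stops the argument of \cite{MPVZ} on the $4$-tree, needs no special treatment.
\end{remark}

\section{The case $p>2$ on the bi-tree}\label{sec:p}

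Unlike a trace computation, the proof of Lemma~\ref{lem:mixed} is not tied to Hilbert space. We illustrate this on the bi-tree, where the case $p\ne2$ is listed as open in \cite{MPV2}.

\begin{theorem}\label{thm:p}
Let $2<p<\infty$ and $p'=p/(p-1)$. Let $\mu,w:T^2\to[0,\infty)$, with $w$ of tensor product form, and put $m=\bfI^*\mu$. Let $A$ and $B$ be the least non-negative constants such that
\[
\int|\bfJ f|^p\dif\mu\le A\int|f|^p\dif w\quad\text{for all }f,
\qquad
\bfI^*(wm^{p'})\le Bm\quad\text{on }T^2.
\]
Then $B^{p-1}\le A\le p^{2p}B^{p-1}$.
\end{theorem}

\begin{proof}
By duality, $\int|\bfI^*(\psi\mu)|^{p'}\dif w\le A^{1/(p-1)}\int|\psi|^{p'}\dif\mu$. Indicators of boxes give the lower bound. For the upper bound we may again assume that $A>0$ and $w>0$. Take an extremal function $f\ge0$ with $\int f^p\dif w=1$, and let $u=\bfJ f$. The Euler--Lagrange equation is $\bfI^*(\mu u^{p-1})=Af^{p-1}$. In particular, $\supp f\subseteq\supp m$.

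We first write the powers of $u$ as Hardy sums. Split $u(\alpha)=\sum_{\beta\ge\alpha}(wf)(\beta)$ as $c+x+y+z$. Here $c$ collects the terms in which $\beta$ agrees with $\alpha$ in neither coordinate, $x$ in the first only, $y$ in the second only, and $z$ in both. For $r>1$, telescoping in each coordinate gives $u^r=\bfI D_r$, where
\begin{align*}
D_r(\alpha)&=(c+x+y+z)^r-(c+x)^r-(c+y)^r+c^r\\
&=r\int_0^z(c+x+y+s)^{r-1}\dif s+r(r-1)\int_0^x\!\!\int_0^y(c+s+t)^{r-2}\dif t\dif s\ge0.
\end{align*}
Since $D_{p-1}\ge0$, we can repeat \eqref{eq:lower} with $D_{p-1}$ in place of $wf$. With $\lambda=AB$, this yields
\begin{equation}\label{eq:lowerp}
\bfJ^*(m^{p'}u^{p-1})\le B\,\bfI^*(\mu u^{p-1})=\lambda f^{p-1},
\qquad\text{and hence}\qquad
\int m^{p'}u^p\dif w\le\lambda.
\end{equation}
Since $z=wf$ and $xy\le w\cdot J_1f\cdot J_2f$, the formula for $D_p$ gives
\begin{equation}\label{eq:upperp}
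A=\sum_{\alpha}m(\alpha)D_p(\alpha)
\le p\int mu^{p-1}f\dif w+p(p-1)\int mu^{p-2}\,J_1f\cdot J_2f\dif w.
\end{equation}
The first integral is at most $\lambda^{1/p'}$, by H\"older's inequality and \eqref{eq:lowerp}.

For the second, put $g=J_2f$ and $h=\bigl(J_2^*(m^{p'}u^{p-1})\bigr)^{1/(p-1)}$. Both are positive on $\supp f$, and $J_1^*(h^{p-1})\le\lambda f^{p-1}$ by \eqref{eq:lowerp}. Minkowski's inequality with exponent $p-1$ gives
\[
J_1^*\bigl((J_2h)^{p-1}\bigr)
\le\Bigl(J_2\bigl[(J_1^*(h^{p-1}))^{1/(p-1)}\bigr]\Bigr)^{p-1}
\le\lambda g^{p-1}.
\]
In place of \eqref{eq:CS}, H\"older's inequality gives
\[
(J_1f)^p\le u^{p-1}J_1(f^p/g^{p-1}),
\qquad
(J_2f)^p\le(J_2h)^{p-1}J_2(f^p/h^{p-1}).
\]
Therefore
\[
(mu^{p-2}J_1f\cdot J_2f)^p
\le\Bigl[m^{p'}u^p\Bigr]^{p-2}
\Bigl[m^{p'}u^{p-1}J_2\Bigl(\frac{f^p}{h^{p-1}}\Bigr)\Bigr]
\Bigl[(J_2h)^{p-1}J_1\Bigl(\frac{f^p}{g^{p-1}}\Bigr)\Bigr].
\]
Passing to adjoints as in Lemma~\ref{lem:mixed}, we see that the three brackets have $w$-integrals at most $\lambda$, $1$, and $\lambda$. By H\"older's inequality with exponents $p/(p-2)$, $p$, $p$, the second integral in \eqref{eq:upperp} is also at most $\lambda^{1/p'}$. Hence $A\le p^2(AB)^{1/p'}$, which is the claim.
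\end{proof}

\section{What the argument does not give}

The proof of Theorem~\ref{thm:main} bypasses the surrogate maximum principle, and we make no claim about the form of that principle conjectured in \cite{MPVZ} for $n\ge4$.

The proof of Theorem~\ref{thm:p} does not cover $p<2$, where $D_{p-1}$ can be negative and Minkowski's inequality is reversed. Nor does it cover $p\ne2$ on three or more trees. There the expansion of $u^p$ contains products such as $J_1J_2f\cdot J_1J_3f\cdot J_2J_3f$, in which the groups of coordinates overlap, and we do not know how to estimate them.

\end{document}
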